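\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\uH}{\textup{CS}}
\newcommand{\uA}{\textup{A}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Arg}{Arg}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Exact exclusion and sharp Lieb-Thirring inequalities for fractional statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether fractional exchange statistics implies an exact exclusion principle.
For Calogero-Sutherland particles with $0<\alpha\le 1$ we prove Haldane's rule
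as a pointwise inequality, valid for every particle number and without error terms:
momenta in an interval of length $\Lambda$ force a density of at most $\Lambda/(2\pi\alpha)$.
For right-moving particles we obtain Lieb-Thirring inequalities with the
semiclassical constant, for every operator monotone dispersion relation.
The constants and the range of $\alpha$ are optimal.
For ideal anyons in the plane we show that the one-particle levels
have no maximal occupation number: in a suitable potential
the lowest level holds, as measured by the energy,
of the order of $N^{1-\alpha}$ out of $N$ anyons.
\end{abstract}

\section{Introduction}

Pauli's principle is used in two forms. In terms of energy levels, it says that
$N$ fermions with one-particle Hamiltonian $h=-\frac12\Delta+V$ have energy at least
$\lambda_0+\dots+\lambda_{N-1}$, where $\lambda_0\le\lambda_1\le\dots$ are the
eigenvalues of $h$ (throughout, $\hbar=m=1$).
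If each level may hold $q$ particles, the bound becomes
\begin{equation}\label{gentile}
 E_N\ \ge\ q\lambda_0+q\lambda_1+\dots ,
\end{equation}
with $N$ terms in total. In terms of phase space, it says that each fermion takes up a volume
$(2\pi)^d$. This is the basis of Thomas-Fermi theory, and the Lieb-Thirring
inequality \cite{LT} makes it rigorous up to a constant factor.

In one and two dimensions, identical particles may have fractional statistics \cite{LM}.
On the line they are modeled by the Calogero-Sutherland operator \cite{Cal,Sut}
$$
 \hat T_{\uH}=-\frac12\sum_{j=1}^N\partial_j^2
 +\sum_{j<l}\frac{\alpha(\alpha-1)}{(x_j-x_l)^2},
$$
with wave functions behaving as $|x_j-x_l|^\alpha$ at collisions.
In the plane they are anyons, with exchange phase $e^{i\pi\alpha}$.
In both cases $\alpha=0$ gives bosons and $\alpha=1$ fermions.

Haldane \cite{Hal} proposed a fractional exclusion principle, in which each particle
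uses up $\alpha$ one-particle states. It agrees with the exactly known spectra
of the Calogero-Sutherland model in special geometries \cite{Isa,MS},
and it has been used to formulate Thomas-Fermi theories \cite{SB}.
Those results concern particular eigenstates.
Lundholm and Solovej \cite{LS2} pointed out that a general relation between fractional
statistics and one-particle states was missing, and worked with a local substitute.
They obtained Lieb-Thirring inequalities for the Calogero-Sutherland
model with $\alpha\ge1$, leaving the intermediate range $0<\alpha<1$ open,
and in \cite{LS1} for anyons with odd-numerator rational $\alpha$.
Lundholm and Seiringer \cite{LSe} extended the anyon inequality to all $\alpha\in(0,1]$,
with a constant proportional to $\alpha$,
and Ataei, Fournais and Solovej \cite{AFS} have constructed the thermodynamic limit.
These Lieb-Thirring inequalities all lose a numerical factor, so they cannot
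tell whether an exact exclusion principle lies behind them.

\subsection{Main results}

A Calogero-Sutherland state has a position density $\rho$ and a momentum density $n$,
both of integral $N$. The momenta are the commuting conserved momenta of the model,
and the kinetic energy is $\frac12\int k^2n(k)\,dk$; see Section~\ref{sec:1D}.
We allow dispersion relations of the form
\begin{equation}\label{omega}
 \omega(k)=\omega_1k+\int_{(0,\infty)}\frac{k}{k+a}\,d\mu(a),
 \qquad \omega_1\ge0,\quad \mu\ge0,\quad \int\frac{d\mu(a)}{1+a}<\infty .
\end{equation}
By Loewner's theorem these are the continuous operator monotone functions on
$[0,\infty)$ that vanish at $0$. They include $k^\gamma$ for $0<\gamma\le1$.
We write
$$
 \alpha_N:=\alpha+\frac{1-\alpha}{N}.
$$

\begin{thm}[Exact exclusion in one dimension]\label{thm:main}
Let $0<\alpha\le1$ and $N\ge1$. Every normalized $N$-particle
Calogero-Sutherland state has the following properties.
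\begin{enumerate}
\item[(a)] If $n$ vanishes outside an interval of length $\Lambda$, then
\begin{equation}\label{pauli}
 \rho(x)\ \le\ \frac{\Lambda}{2\pi\alpha_N}\qquad\text{for a.e. }x .
\end{equation}
\item[(b)] If $n$ vanishes on $(-\infty,0)$ and $\omega$ is as in \eqref{omega}, then
\begin{equation}\label{LTomega}
 \int_0^\infty\omega(k)\,n(k)\,dk\ \ge\
 \int_\R\int_0^{2\pi\alpha_N\rho(x)}\omega(k)\,\frac{dk\,dx}{2\pi\alpha_N}.
\end{equation}
In particular, for $0<\gamma\le1$,
\begin{equation}\label{LTgamma}
 \int_0^\infty k^\gamma\,n(k)\,dk\ \ge\
 \frac{(2\pi\alpha_N)^\gamma}{1+\gamma}\int_\R\rho(x)^{1+\gamma}\,dx .
\end{equation}
\item[(c)] Statements (a) and (b) remain true with $\rho$ and $n$ interchanged.
\end{enumerate}
For every $N$, the constants in \eqref{pauli} and in \eqref{LTgamma} with $\gamma=1$
are attained. For every $\gamma\in(0,1]$, the best $N$-independent constant in
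\eqref{LTgamma} is $(2\pi\alpha)^\gamma/(1+\gamma)$.
If $\alpha>1$ and $N\ge2$, then both \eqref{pauli} and \eqref{LTgamma} with $\gamma=1$ fail.
\end{thm}

Thus each particle takes up the phase space area $2\pi\alpha_N\ge2\pi\alpha$.
The total area $2\pi(1+\alpha(N-1))$ is exactly Haldane's count: one state for
the first particle and $\alpha$ states for each further one.
Minimizing pointwise over $\rho$ turns \eqref{LTomega} into
the Lieb-Thirring inequality
$$
 \int_0^\infty\omega\,n\,dk+\int_\R V\rho\,dx\ \ge\
 \frac1{\alpha_N}\int_\R\int_0^\infty\min\{\omega(k)+V(x),0\}\,\frac{dk\,dx}{2\pi},
$$
for right-moving particles in an arbitrary potential $V$.
The constant is the semiclassical one.
For the operator $\hat T_{\uH}$ itself, part (c) gives a dispersive estimate that is uniform in $N$,
and it shows that Thomas-Fermi theory is a lower bound for a class of potentials
(Section~\ref{sec:apps}).

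Our second result concerns the other form of Pauli's principle.
Let $E_N^{\uA}(V)$ be the ground state energy of $N$ ideal anyons in the potential $V$, and put
$$
 m_N:=N\,\frac{\Gamma(1+\alpha)\,\Gamma(1+\alpha(N-1))}{\Gamma(1+\alpha N)}
 \ \sim\ \frac{\Gamma(1+\alpha)}{\alpha^\alpha}\,N^{1-\alpha},\qquad N\to\infty .
$$

\begin{thm}[No maximal occupation number for anyons]\label{thm:anyons}
Let $0<\alpha<1$, $N\ge2$ and $\ep>0$. There is a smooth potential $V$ on $\R^2$,
harmonic-oscillator-like in the sense that $V=\frac12|z|^2-1$ outside a disk, such that the two lowest
eigenvalues $\lambda_0<\lambda_1$ of $-\frac12\Delta+V$ satisfy
\begin{equation}\label{anyonbound}
 E_N^{\uA}(V)\ \le\ (m_N-\ep)\,\lambda_0+(N-m_N+\ep)\,\lambda_1 .
\end{equation}
Consequently there is no finite $q=q(\alpha)$ for which ideal anyons obey
\eqref{gentile} for all $N$ and $V$.
\end{thm}

The last assertion holds because \eqref{gentile} implies
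$E_N\ge q\lambda_0+(N-q)\lambda_1$ for $N\ge q$, while $m_N\to\infty$.
It applies to all $\alpha\in(0,1)$, including semions and values arbitrarily close to $1$.
At $\alpha=1$ one has $m_N=1$, as Pauli's principle requires.
So the Lieb-Thirring inequalities of \cite{LS1,LSe} cannot be
obtained in the way the fermionic one was, by filling one-particle levels.

The proof of Theorem~\ref{thm:main} uses the exchange operators of Dunkl \cite{Dun} and
Polychronakos \cite{Pol}. Their commutator with position is nonnegative precisely when $\alpha\le1$.
The idea of extracting density bounds from a positive commutator is due to Putnam
\cite{Put} and Kato \cite{Kat}. We combine it with permutation symmetric momentum cutoffs
and with Szeg\H{o}'s factorization of Toeplitz operators;
see \cite{Moll} for the use of the latter in the Benjamin-Ono equation.
Two cases of \eqref{LTgamma} with $\gamma=1$ are known.
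For $N=1$ it is a sharp Gagliardo-Nirenberg inequality on the Hardy space \cite{Poc},
and for $\alpha=1$ it follows from bosonization \cite{ML}.
Related Toeplitz operators occur in the continuum Calogero-Moser
equation \cite{GL}, for which dispersive decay is studied in \cite{KLMV}.
The proof of Theorem~\ref{thm:anyons} confines the anyons to a star-shaped region.
Exchange phases on star graphs were described in \cite{HKR}.

Two natural questions are not settled here.
First, we do not prove the Thomas-Fermi bound
$T_{\uH}\ge\frac{\pi^2}{6}\alpha^2\int\rho^3$ for states with momenta of both signs.
It cannot hold in the whole range $\alpha\le1$: the sharp constant for fermions
is $\pi^2/8$ by Read and Schulz \cite{RS}, and this value is attained by a single particle.
For small $\alpha$ we leave it open.
Second, we do not know whether the exponent $1-\alpha$ in Theorem~\ref{thm:anyons} is the largest possible.

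Section~\ref{sec:particles} defines the models.
Section~\ref{sec:exclusion} proves \eqref{pauli}, and Section~\ref{sec:LT}
completes the proof of Theorem~\ref{thm:main}.
Theorem~\ref{thm:anyons} is proved in Section~\ref{sec:anyons},
and Section~\ref{sec:apps} contains applications.

\section{Identical particles in one and two dimensions}\label{sec:particles}

Inner products are linear in the second argument, and $\Sc$ is the Schwartz space on $\R^N$.

\subsection{One dimension}\label{sec:1D}

Let $\alpha>0$, $w(x):=\prod_{j<l}|x_j-x_l|^{2\alpha}$ and $\Hc:=L^2(\R^N,w\,dx)$.
We write the physical wave function as $w^{1/2}\psi$, and call a
normalized permutation symmetric $\psi\in\Hc$ a \emph{state}.
Its kinetic energy is
$$
 T_{\uH}(\psi):=\frac12\int_{\R^N}|\nabla\psi|^2\,w\,dx ,
$$
where the gradient is taken in the sense of distributions away from the diagonals.
This is the maximal form that defines $\hat T_{\uH}$ in \cite{LS2}.

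Let $s_{jl}$ exchange the variables $x_j$ and $x_l$. The Dunkl operators are
$$
 T_j:=\partial_j+\alpha\sum_{l\ne j}\frac{1-s_{jl}}{x_j-x_l}.
$$
We use the following facts about them \cite{Dun,dJ,Ros}.
The $T_j$ preserve $\Sc$, commute, and are skew-symmetric in $\Hc$.
The Dunkl transform $\Fc f=\hat f$ is a unitary operator on $\Hc$ which maps $\Sc$ onto $\Sc$,
commutes with permutations, and satisfies
$$
 \Fc T_j=ik_j\Fc,\qquad \Fc x_j=iT_j\Fc,\qquad (\Fc^2f)(x)=f(-x).
$$
Up to a positive constant, $\Fc^{-1}$ is integration against $E(x,ik)\,w(k)\,dk$,
where $E$ is continuous, $|E(x,ik)|\le1$ and $E(x,0)=E(0,ik)=1$.

The momenta are the commuting self-adjoint operators $P_j:=\Fc^{-1}k_j\Fc$, equal to $-iT_j$ on $\Sc$.
The two densities of a state are
$$
 \rho(x):=N\int_{\R^{N-1}}(|\psi|^2w)(x,x')\,dx',\qquad
 n(k):=N\int_{\R^{N-1}}(|\hat\psi|^2w)(k,k')\,dk' .
$$
We say that $f\in\Hc$ \emph{has momenta in $I$} if $\hat f$ is supported in $I^N$.
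For a state this means that $n$ vanishes outside $I$.

\begin{lem}\label{lem:domain}
For every state, $T_{\uH}(\psi)=\frac12\int k^2n(k)\,dk$, both sides possibly being infinite.
\end{lem}
\begin{proof}
Both sides are closed forms. They agree on symmetric Schwartz functions,
for which $T_j\psi=\partial_j\psi$, and these functions are a core for the right side.
To see that they are a core for the left side, we may assume that $\psi$ has bounded support.
On the chamber $x_1<\dots<x_N$ put $\psi_t(x):=\psi(x+te)$, where $e=(1,2,\dots,N)$.
There $w(x)\le w(x+te)$ for $t\ge0$. These translations are therefore strongly continuous
contractions of the weighted space, and $\psi_t\to\psi$ in form norm as $t\to0$.
For $t>0$ the weight is bounded below on the translated chamber, so the symmetric extension of
$\psi_t$ belongs to $H^1(\R^N)$ and has compact support. It can then be mollified.
\end{proof}

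Multiplication by a smooth symmetric function $\chi$ obeys the ordinary Leibniz rule,
\begin{equation}\label{leibniz}
 T_j(\chi f)=\chi T_jf+(\partial_j\chi)f .
\end{equation}
In particular, multiplication by $e^{iy(x_1+\dots+x_N)}$ shifts all momenta by $y$
and leaves $\rho$ unchanged.
Since $\sum_jT_j=\sum_j\partial_j$, a common translation of all positions leaves $n$ unchanged.

\subsection{Two dimensions}\label{sec:2D}

Identify $\R^2$ with $\C$. The function $\Theta:=\sum_{j<l}\arg(z_j-z_l)$ is multivalued,
but its gradient is well defined away from the diagonals.
With $D_j:=-i\nabla_j+\alpha\nabla_j\Theta$, the energy $E_N^{\uA}(V)$ is the infimum of
$$
 \sum_{j=1}^N\int_{\C^N}\Big(\frac12|D_j\Psi|^2+V(z_j)|\Psi|^2\Big)
$$
over normalized symmetric $\Psi$. The minimal and maximal form domains coincide \cite{LS2}.
We shall only use Lipschitz trial functions with compact support away from the diagonals.

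\section{Exclusion in one dimension}\label{sec:exclusion}

We single out the first particle and write
$$
 X:=x_1,\qquad P:=P_1,\qquad c:=N\alpha_N=1+\alpha(N-1),\qquad r:=\rho/N .
$$
Let $\Hc'\subset\Hc$ consist of the functions that are symmetric in $x_2,\dots,x_N$.
A function $\chi(k)$ of the momenta is identified with the operator $\Fc^{-1}\chi\Fc$.

\begin{lem}[The commutator]\label{lem:comm}
On $\Sc$ we have $i[P,X]=C:=1+\alpha\sum_{l\ge2}s_{1l}$.
If $0<\alpha\le1$, then for every state $\psi$,
\begin{equation}\label{Cbound}
 \langle f,Cf\rangle\ \ge\ c\,|\langle\psi,f\rangle|^2,\qquad f\in\Hc' .
\end{equation}
If $\chi(k)$ is real, smooth and symmetric, and all its derivatives are polynomially bounded,
then on $\Sc$, for every $\delta\in\R$,
\begin{equation}\label{chicomm}
 i[\chi,X]=\partial_1\chi,\qquad
 i[(P+\delta)\chi^2,X]=\chi C\chi+(P+\delta)\,\partial_1(\chi^2).
\end{equation}
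\end{lem}
\begin{proof}
The definition of $T_1$ gives
$T_1(x_1f)=x_1T_1f+f+\alpha\sum_{l\ge2}s_{1l}f$.
On $\Hc'$, the operator $\Pi:=N^{-1}(1+\sum_{l\ge2}s_{1l})$ is the orthogonal
projection onto the completely symmetric functions. Hence
$$
 C=(1-\alpha)+\alpha N\Pi\ \ge\ c\,\Pi\qquad\text{on }\Hc',
$$
which gives \eqref{Cbound}. The first identity in \eqref{chicomm} is \eqref{leibniz} in momentum space.
The second follows by writing $(P+\delta)\chi^2=\chi(P+\delta)\chi$.
\end{proof}

\begin{lem}[Momenta move monotonically]\label{lem:mono}
Let $s\ge0$. If $f$ has momenta in $[0,\infty)$, then so does $e^{isx_j}f$.
If $f$ has momenta in $(-\infty,\Lambda]$, then so does $e^{-isx_j}f$.
\end{lem}
\begin{proof}
We may take $j=1$ and $f\in\Sc$. Let $\chi(k)=\sum_l\eta(k_l)$, where $\eta$ is smooth and
nonincreasing with bounded derivatives, zero on $[0,\infty)$, and positive on $(-\infty,0)$.
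For $f_s=e^{isX}f$, \eqref{chicomm} gives
$\frac{d}{ds}\langle f_s,\chi f_s\rangle=\langle f_s,\eta'(P)f_s\rangle\le0$.
So $\langle f_s,\chi f_s\rangle=0$ for all $s\ge0$.
The second statement follows by reflecting and shifting the momenta.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
After a shift, the interval is $[0,\Lambda]$. Since $\rho$ depends continuously
in $L^1$ on $\psi\in\Hc$, we may assume that $\hat\psi\in C_c^\infty((0,\Lambda)^N)$.
For $\ep>0$ consider the Schwartz functions
$$
 f:=(\ep-iX)^{-1}\psi,\qquad g:=(\ep+iX)^{-1}\psi,\qquad
 F:=f+g=\frac{2\ep}{\ep^2+X^2}\,\psi ,
$$
which lie in $\Hc'$.
We have $f=\int_0^\infty e^{-\ep s}e^{isX}\psi\,ds$, and similarly for $g$.
By Lemma~\ref{lem:mono}, $f$ has momenta in $[0,\infty)$ and $g$ has momenta in $(-\infty,\Lambda]$.
Moreover,
\begin{equation}\label{Xf}
 Xf=i(\psi-\ep f),\qquad XF=i\ep(g-f).
\end{equation}

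Fix $\delta>0$. Let $\theta$ be smooth, supported in $[-\delta,\Lambda+\delta]$, equal to $1$ on $[0,\Lambda]$,
and monotone on each side of this interval. Put
$$
 \chi:=\prod_j\theta(k_j),\qquad B:=(P+\delta)\chi^2,\qquad \Lambda':=\Lambda+2\delta .
$$
Then $\chi\psi=\psi$ and $0\le B\le\Lambda'\chi^2$. By \eqref{Xf},
\begin{equation}\label{step1}
 \langle F,i[B,X]F\rangle=-2\im\langle BF,XF\rangle
 =2\ep\big(\langle f,Bf\rangle-\langle g,Bg\rangle\big)\le2\ep\Lambda'\|\chi f\|^2 .
\end{equation}
Let $G:=\max\{-\partial_1(\chi^2),0\}$. This function vanishes unless $k_1>\Lambda$, so $Gg=0$.
On $[0,\infty)^N$ it equals $-\partial_1(\chi^2)$. Therefore
\begin{equation}\label{step2}
 -\langle F,(P+\delta)\partial_1(\chi^2)F\rangle\le\Lambda'\langle F,GF\rangle
 =-\Lambda'\langle f,\partial_1(\chi^2)f\rangle .
\end{equation}
By \eqref{chicomm} and \eqref{Xf},
\begin{equation}\label{step3}
 -\langle f,\partial_1(\chi^2)f\rangle=2\im\langle\chi^2f,Xf\rangle
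 =2\re\langle f,\psi\rangle-2\ep\|\chi f\|^2 ,
\end{equation}
and $2\re\langle f,\psi\rangle=\langle\psi,F\rangle>0$.
We insert \eqref{step1}--\eqref{step3} into the second identity of \eqref{chicomm}.
The terms with $\|\chi f\|^2$ cancel, and with \eqref{Cbound} we get
$$
 c\,\langle\psi,F\rangle^2\ \le\ \langle\chi F,C\chi F\rangle\ \le\ \Lambda'\langle\psi,F\rangle .
$$
Letting $\delta\to0$ and applying the result to all translates of $\psi$, we conclude that
$$
 \int_\R\frac{2\ep}{\ep^2+(x-y)^2}\,r(x)\,dx\ \le\ \frac{\Lambda}{c},\qquad y\in\R,\ \ep>0 .
$$
The limit $\ep\to0$ gives $2\pi r\le\Lambda/c$ almost everywhere, which is \eqref{pauli}.
\end{proof}

\section{Lieb-Thirring inequalities}\label{sec:LT}

\subsection{Right-moving particles}

In this subsection $0<\alpha\le1$, and $\psi$ is a state with momenta in $[0,\infty)$.
Let $\mathcal D$ be the set of $f\in\Hc'$ with $\hat f\in C_c^\infty((0,\infty)^N)$.
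We denote by $H^p_+$ the Hardy spaces of the upper half-plane,
and by $\Pi_+$ the orthogonal projection of $L^2(\R)$ onto $H^2_+$.

\begin{lem}[A lower bound for the momentum]\label{lem:lower}
For $f\in\mathcal D$,
$$
 \langle f,Pf\rangle\ \ge\ c\int_0^\infty|\langle\psi,e^{-isX}f\rangle|^2\,ds .
$$
\end{lem}
\begin{proof}
Let $\theta$ be smooth and nondecreasing, zero on $(-\infty,-\delta]$ and one on $[0,\infty)$.
Put $\chi=\prod_j\theta(k_j)$, $B=(P+\delta)\chi^2\ge0$ and $f_s=e^{-isX}f$.
Here $(P+\delta)\partial_1(\chi^2)\ge0$ and $\chi\psi=\psi$, so Lemma~\ref{lem:comm} gives
$$
 -\frac{d}{ds}\langle f_s,Bf_s\rangle=\langle f_s,i[B,X]f_s\rangle
 \ge\langle\chi f_s,C\chi f_s\rangle\ge c\,|\langle\psi,f_s\rangle|^2 .
$$
Integrate over $s>0$, use $Bf=(P+\delta)f$, and let $\delta\to0$.
\end{proof}

\begin{prop}[Resolvent bound]\label{prop:res}
With $b:=2\pi c$, we have for every $a>0$
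\begin{equation}\label{res}
 \langle\psi,(P+a)^{-1}\psi\rangle\ \le\ \frac1b\int_\R\log\Big(1+\frac{b\,r(x)}{a}\Big)\,dx .
\end{equation}
\end{prop}
\begin{proof}
The left side is the supremum over $f\in\mathcal D$ of
$$
 J(f):=2\re\langle\psi,f\rangle-\langle f,(P+a)f\rangle .
$$
Given $f$, put
$$
 g(x):=\int(\bar\psi fw)(x,x')\,dx',\qquad r_f(x):=\int(|f|^2w)(x,x')\,dx' .
$$
Then $|g|^2\le r\,r_f$ and $r_f$ is bounded, so $g\in L^1\cap L^2$.
Since $\langle\psi,e^{-isX}f\rangle=\int e^{-isx}g(x)\,dx$,
Lemma~\ref{lem:lower} and Plancherel's theorem give, for every $h\in H^2_+$,
$$
 \langle f,Pf\rangle\ \ge\ b\,\|\Pi_+g\|_2^2\ \ge\ 2\re\int\bar hg-\frac1b\int|h|^2 .
$$
Pointwise we also have
$2\re\big((1-\bar h)g\big)\le a\,r_f+a^{-1}|1-h|^2r$.
Using $\int g=\langle\psi,f\rangle$ and $\int r_f=\|f\|^2$, we find
\begin{equation}\label{dual}
 J(f)\ \le\ \int_\R\Big(\frac{|h|^2}{b}+\frac{|1-h|^2\,r}{a}\Big)dx .
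\end{equation}

It remains to choose $h$. Let $W:=1+br/a$. Then $\log W$ is nonnegative and belongs to $L^1\cap L^2$.
The function $u:=\Pi_+\log W$ satisfies $2\re u=\log W$ on $\R$, and so $\re u\ge0$
in the upper half-plane. Take $h:=1-e^{-u}$.
From $|h|\le|u|$ and $|h-u|\le|u|^2/2$ we see that $h\in H^2_+$ and $h-u\in H^1_+$.
In particular $\int(h-u)\,dx=0$. On the real line $|1-h|^2=1/W$, so
$$
 |h|^2=2\re h-1+\frac1W,\qquad \frac{|1-h|^2\,r}{a}=\frac1b\Big(1-\frac1W\Big).
$$
The right side of \eqref{dual} therefore equals
$b^{-1}\int2\re h=b^{-1}\int\log W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
By \eqref{res},
$$
 \Big\langle\psi,\frac{P}{P+a}\psi\Big\rangle
 \ge\int_\R\Big(r-\frac ab\log\Big(1+\frac{br}a\Big)\Big)dx
 =\frac1b\int_\R\int_0^{br(x)}\frac{k}{k+a}\,dk\,dx .
$$
Since $br=2\pi\alpha_N\rho$ and $N/b=1/(2\pi\alpha_N)$, this is \eqref{LTomega} for $\omega(k)=k/(k+a)$.
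Multiplying by $a$ and letting $a\to\infty$ gives the case $\omega(k)=k$ by monotone convergence.
Integration against $\mu$ gives the general case.
For (c), apply (a) and (b) to the state $\Fc^{-1}\psi$, whose position density is
$n(-\,\cdot)$ and whose momentum density is $\rho$.
\end{proof}

\subsection{Optimality}

The next three propositions complete the proof of Theorem~\ref{thm:main}.

\begin{prop}
If $0<\alpha\le1$ and $\hat\psi$ is a multiple of the indicator function of $[0,\Lambda]^N$,
then $\|\rho\|_\infty=\Lambda/(2\pi\alpha_N)$.
\end{prop}
\begin{proof}
Write $\hat\psi=\kappa\,1_{[0,\Lambda]^N}$ and $g:=(\ep+iX)^{-1}\psi$.
Then $g$ has momenta in $(-\infty,\Lambda]$.
Let $\theta\in C_c^\infty(\R;[0,1])$ vanish on $(-\infty,0]$, equal $1$ on $[\delta,\Lambda]$,
and satisfy $|\theta'|\le2/\delta$ on $[0,\delta]$.
Put $\chi=\prod_j\theta(k_j)$ and $\hat\varphi:=\kappa k_1\chi/c$.
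Because $T_1k_1=c$, we have
$$
 \Fc(-iX\varphi)=T_1\hat\varphi=\kappa\,(\chi+k_1\partial_1\chi/c).
$$
On $(-\infty,\Lambda]^N$ this converges in norm to $\hat\psi$ as $\delta\to0$,
while $\hat\varphi$ converges to $k_1\hat\psi/c$.
Hence the identity $\langle g,(\ep-iX)\varphi\rangle=\langle\psi,\varphi\rangle$ becomes
$$
 \langle g,\psi\rangle+\frac{\ep}{c}\langle g,P\psi\rangle=\frac1c\langle\psi,P\psi\rangle=\frac{\Lambda}{2c},
$$
where the last step uses the symmetry $k_j\mapsto\Lambda-k_j$.
As $\ep\to0$ we have $\ep g\to0$ in $\Hc$. Thus
$\int\ep(\ep^2+x^2)^{-1}r\,dx\to\Lambda/(2c)$, and $\pi\|r\|_\infty\ge\Lambda/(2c)$.
\end{proof}

\begin{prop}
Let $0<\alpha\le1$, and let $\hat\psi$ be a multiple of $e^{-(k_1+\dots+k_N)}1_{[0,\infty)^N}$.
Then equality holds in \eqref{LTgamma} for $\gamma=1$. For $0<\gamma<1$ the ratio of the
two sides tends to $1$ as $N\to\infty$.
\end{prop}
\begin{proof}
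For $f\in\mathcal D$ and $s\ge0$, the transform of $f_s=e^{isX}f$ is a Schwartz function
supported in $[0,\infty)^N$. On this set $\hat\psi$ agrees with a symmetric Schwartz function $\zeta$
satisfying $T_1\zeta=-\zeta$ there. Consequently
$$
 \frac{d}{ds}\langle\psi,f_s\rangle=-\langle\zeta,T_1\hat f_s\rangle
 =\langle T_1\zeta,\hat f_s\rangle=-\langle\psi,f_s\rangle .
$$
Letting $f\to\psi$ gives $\langle\psi,e^{isX}\psi\rangle=e^{-s}$, that is,
$\rho(x)=N/(\pi(1+x^2))$.
The integral of $e^{-t\sum_jk_j}w$ over $[0,\infty)^N$ is proportional to $t^{-Nc}$, so
$\int kn\,dk=Nc/2$. This equals $\pi\alpha_N\int\rho^2$.

For general $\gamma$, integrating first over $x$ shows that the right side of \eqref{LTgamma} is
$$
 N(2c)^\gamma\int_0^1t^\gamma\,d\nu(t),\qquad d\nu(t):=\frac2\pi\sqrt{\frac1t-1}\;dt .
$$
The measure $|\hat\psi|^2w\,dk$ is a $\beta$-Laguerre ensemble with $\beta=2\alpha$.
By the Marchenko-Pastur law for these ensembles \cite{DE}, the distribution of
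$k_1/(2c)$ converges weakly to $\nu$ as $N\to\infty$.
Its mean is $1/4$ for all $N$, so its moments of order $\gamma<1$ converge as well.
\end{proof}

\begin{prop}
If $\alpha>1$ and $N\ge2$, there are states violating \eqref{pauli},
and states violating \eqref{LTgamma} with $\gamma=1$.
\end{prop}
\begin{proof}
We first show that a function $\psi$ whose \emph{ordinary} Fourier transform lies in
$C_c^\infty((0,\Lambda)^N)$ has momenta in $[0,\Lambda]$.
Choose $0\le\hat e_\ep\in C_c^\infty((0,\ep)^N)$ with $e_\ep(0)=1$.
Then $|e_\ep|\le1$ and $e_\ep\to1$ pointwise, so $\psi e_\ep\to\psi$ in $\Hc$.
The product $\psi e_\ep$ is a superposition of functions $e^{i\xi\cdot x}e_\ep$ with $\xi\in[0,\Lambda]^N$.
By Lemma~\ref{lem:mono}, which holds for all $\alpha>0$, these have momenta in $[0,\infty)$.
Writing $e^{i\xi\cdot x}=\prod_je^{-i(\Lambda-\xi_j)x_j}\,e^{i\Lambda\sum_jx_j}$,
we see that they also have momenta in $(-\infty,\Lambda+\ep]$. This proves the claim.

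Now let $u\in L^2(\R)$ be normalized, with Fourier transform in $C_c^\infty(0,\Lambda)$.
Let $\psi_R$ be the normalized symmetrization of $\prod_ju(x_j-jR)$.
As $R\to\infty$, the weight $w$ is asymptotically constant on each of the $N!$ bumps,
and the cross terms decay faster than any power of $R$. Hence
$$
 \Big\|\rho-\sum_j|u(\cdot-jR)|^2\Big\|_1\to0,\qquad \int kn\,dk\to N\langle u,-iu'\rangle .
$$
The two inequalities would therefore imply
$|u|^2\le\Lambda/(2\pi\alpha_N)$ and $\langle u,-iu'\rangle\ge\pi\alpha_N\int|u|^4$, respectively.
But $\alpha_N>1$, so both are violated when $u$ approximates the corresponding
extremal function for $N=1$.
\end{proof}

\section{Occupation numbers for anyons}\label{sec:anyons}

We prove Theorem~\ref{thm:anyons}. The one-particle ground state will be spread over many wells,
which communicate only through a common center.
The statistics then enters only through the cyclic order of the wells.

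\subsection{Reduction to a weighted problem}

Call $v:\C\to(0,\infty)$ a \emph{weight} if $ve^{|z|^2}$ is measurable, bounded above and away from zero,
and constant outside a disk. Put
$$
 g(v):=\inf\Big\{\int|\nabla f|^2v\ :\ \int fv=0,\ \int|f|^2v=1\Big\},
$$
and for symmetric $\phi$ on $\C^N$,
$$
 \Ec_v(\phi):=\sum_j\int|D_j\phi|^2\prod_lv(z_l),\qquad
 \|\phi\|_v^2:=\int|\phi|^2\prod_lv(z_l).
$$

\begin{lem}\label{lem:reduce}
Suppose that there are a weight $v$ and a symmetric Lipschitz function $\phi$,
compactly supported away from the diagonals, such that
\begin{equation}\label{goal}
 \Ec_v(\phi)\ <\ (N-m_N+\ep)\,g(v)\,\|\phi\|_v^2 .
\end{equation}
Then \eqref{anyonbound} holds for a potential of the required form.
\end{lem}
\begin{proof}
Choose smooth weights $v_i\to v$ almost everywhere, uniformly comparable to $v$.
Then $\Ec_{v_i}(\phi)$ and $\|\phi\|_{v_i}$ converge to the corresponding quantities for $v$.
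Moreover $\liminf g(v_i)\ge g(v)$, by weak lower semicontinuity and the compactness of the
embedding of $H^1$ into $L^2$ for the Gaussian measure.
So we may assume that $v=u^2$ with $u>0$ smooth.
For $V:=\Delta u/(2u)$ we have $\lambda_0=0$ and $\lambda_1=g(v)/2$,
and $V=\frac12|z|^2-1$ outside a disk.
Integration by parts shows that $\Psi=\phi\prod_ju(z_j)$ has energy $\frac12\Ec_v(\phi)$
and norm $\|\phi\|_v$.
\end{proof}

\subsection{The one-particle problem}

Let $m>N$ and $t_a:=2\pi a/m$ for $a=1,\dots,m$.
Inside the wedge $|\arg z-t_a|<\pi/(2m)$, let the \emph{channel} $R_a$ be the part
with $1<|z|<2$ and the \emph{well} $K_a$ the part with $2<|z|<3$.
The \emph{center} $K_0$ is the unit disk. Each well has area $M:=5\pi/(2m)$.
A function that equals $y$ and $y'$ at the two ends of a channel has Dirichlet integral
at least $\kappa|y-y'|^2$ there, where $\kappa:=\pi/(m\log2)$,
with equality if it is affine in $\log|z|$. For $0<\delta<1$ define
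$$
 v_\delta:=\begin{cases}
 1&\text{on the wells},\\
 \sqrt\delta&\text{on the center},\\
 \delta&\text{on the channels},\\
 \delta^2e^{-|z|^2}&\text{elsewhere}.
 \end{cases}
$$

\begin{lem}\label{lem:gap}
$\liminf_{\delta\to0}g(v_\delta)/\delta\ge\kappa/M$.
\end{lem}
\begin{proof}
Let $f_\delta$ be admissible in the definition of $g(v_\delta)$, with energy $O(\delta)$.
Let $\Omega$ be the connected Lipschitz domain formed by the center, the channels and the wells.
The gradients of $f_\delta$ are bounded in $L^2(\Omega)$, and they tend to zero in $L^2$ on the wells and on the center.
The functions themselves are bounded in $L^2$ on the wells.
Thus a subsequence converges weakly in $H^1(\Omega)$ to a function with constant values
$y_0,y_1,\dots,y_m$ on $K_0,K_1,\dots,K_m$.

Since $v_\delta\ge\delta^2e^{-|z|^2}$ everywhere, the Gaussian Poincar\'e inequality gives
$$
 \delta^2\int_\C|f_\delta|^2e^{-|z|^2}
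 \le\text{const}\,\Big(\int_\C|\nabla f_\delta|^2v_\delta+\delta^2\int_{K_1}|f_\delta|^2\Big)\to0 .
$$
So only the wells contribute to the two constraints in the limit:
$\sum_{a\ge1}y_a=0$ and $M\sum_{a\ge1}|y_a|^2=1$.
The channels then give
$$
 \liminf\,\delta^{-1}\!\int|\nabla f_\delta|^2v_\delta
 \ \ge\ \kappa\sum_{a\ge1}|y_a-y_0|^2\ \ge\ \kappa\sum_{a\ge1}|y_a|^2=\kappa/M .\qedhere
$$
\end{proof}

\subsection{The trial state}

Below, $S$ and $A$ denote subsets of $\{1,\dots,m\}$ with $N$ and $N-1$ elements, respectively.
In the trial state, either the particles occupy the wells in a set $S$, or
$N-1$ of them occupy the wells in a set $A$ while one is in transit.

\medskip\noindent\emph{Cutoffs.}
Fix $0<\eta<1$ and write $s:=\log|z|/\log2$.
Let $\tau$ be a radial Lipschitz function that is $0$ for $s\le\eta$, equals $(s-\eta)/(1-\eta)$ for
$\eta\le s\le1$, is $1$ for $2\le|z|\le3$, and is $0$ for $|z|\ge4$.
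Let $\sigma$ be $1$ for $s\le0$, equal to $1-2s/\eta$ for $0\le s\le\eta/2$, and $0$ for $s\ge\eta/2$.
Let $\zeta_a$ be a Lipschitz function of the angle that is $1$ on the $a$-th wedge and is supported in
$W_a:=\{|\arg z-t_a|\le3\pi/(4m)\}$. Put
$$
 \theta_a:=\zeta_a\tau,\qquad
 \theta_A:=\sigma+\sum_{b\notin A}\zeta_b\,(1-\tau-\sigma)\,1_{\{|z|<2\}} .
$$
These Lipschitz functions are supported in the compact contractible sets
$$
 U_a:=W_a\cap\{2^\eta\le|z|\le4\},\qquad
 U_A:=\{|z|\le2^{\eta/2}\}\cup\bigcup_{b\notin A}\big(W_b\cap\{|z|\le4\}\big).
$$
The $U_a$ are pairwise disjoint. The set $U_A$ is disjoint from $U_a$ for $a\in A$
and contains $U_b$ for $b\notin A$.
The function $\theta_A$ is $1$ on the center and $0$ on every well.
It equals $1-\theta_b$ on $R_b$ for $b\notin A$, and $\sigma$ on $R_a$ for $a\in A$.

\medskip\noindent\emph{Phases.}
Let $\Cc_S$ be the set of unordered configurations with one particle in each $U_a$, $a\in S$.
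Let $\Cc_A$ be the set of those with one particle in each $U_a$, $a\in A$, and one in $U_A$.
These sets are contractible and avoid the diagonals, so $\Theta$ has continuous branches
$\Theta_S$ and $\Theta_A$ on them. Each branch satisfies $D_je^{-i\alpha\Theta}=0$.

To fix the branches, put $p_a:=\frac52e^{it_a}$. At the configuration $(p_a)_{a\in S}$ we use the value
$(t_a+t_{a'}+\pi)/2$ of $\arg(p_{a'}-p_a)$ for each pair $a<a'$.
At the configuration consisting of $(p_a)_{a\in A}$ and the origin we use the same values
for the pairs in $A$, together with $\arg p_a=t_a$.
Now move the particle at the origin along a straight line to $p_b$, where $b\notin A$.
The argument of its separation from $p_a$ ends at $t_a+\Arg(1-e^{i(t_b-t_a)})$, and
\begin{equation}\label{arg}
 \Arg\big(1-e^{i(t_b-t_a)}\big)=\frac{t_b-t_a}{2}+
 \begin{cases}-\pi/2,&a<b,\\ +\pi/2,&a>b.\end{cases}
\end{equation}
It follows that on $\Cc_{A\cup\{b\}}\subset\Cc_A$,
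\begin{equation}\label{branch}
 \Theta_{A\cup\{b\}}=\Theta_A+\pi\,\ell(A,b),\qquad \ell(A,b):=\#\{a\in A:a<b\}.
\end{equation}

\medskip\noindent\emph{Amplitudes.}
Let $\Delta_S:=\prod_{a<a'\in S}|e^{it_a}-e^{it_{a'}}|$, and define $\Delta_A$ in the same way. Put
$$
 F(S):=\Delta_S^\alpha\exp\Big(\frac{i\alpha(N-1)}2\sum_{a\in S}t_a\Big),\qquad
 G(A):=\Delta_A^\alpha\exp\Big(\frac{i\alpha N}2\sum_{a\in A}t_a-\frac{i\pi\alpha(N-1)}2\Big).
$$
By \eqref{arg}, with principal values of the powers,
\begin{equation}\label{FG}
 F(A\cup\{b\})\,e^{-i\pi\alpha\ell(A,b)}=G(A)\,Q_A(t_b),\qquad
 Q_A(t):=\prod_{a\in A}\big(1-e^{i(t-t_a)}\big)^\alpha .
\end{equation}
The trial function is
$$
 \phi:=\sum_SF(S)\,e^{-i\alpha\Theta_S}\prod_{a\in S}\theta_a
 +\sum_AG(A)\,e^{-i\alpha\Theta_A}\,\theta_A\prod_{a\in A}\theta_a .
$$
In each term, every cutoff is evaluated at the particle in the corresponding set $U_a$ or $U_A$,
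and the term is zero outside $\Cc_S$ or $\Cc_A$.
Thus $\phi$ is symmetric, Lipschitz, compactly supported away from the diagonals, and independent of $\delta$.

\begin{proof}[Proof of Theorem~\ref{thm:anyons}]
As $\delta\to0$, only configurations with all particles in the wells contribute to the norm, so
\begin{equation}\label{norm}
 \|\phi\|_{v_\delta}^2=N!\,M^N\sum_S\Delta_S^{2\alpha}+o(1).
\end{equation}
All the cutoffs are constant on each well and on the center. Hence $D_j\phi=0$ when $z_j$ lies in one of these sets.
Up to an error $O(\delta^{3/2})$, the $j$-th term of $\Ec_{v_\delta}(\phi)$ therefore comes from
configurations with $z_j$ in a channel and all the other particles in wells.
These wells must be distinct, since otherwise $\phi=0$. Let them form the set $A$.
By \eqref{branch} and \eqref{FG},
$$
 \phi=G(A)\,e^{-i\alpha\Theta_A}\times
 \begin{cases}
 1+(Q_A(t_b)-1)\,\tau(z_j),&z_j\in R_b,\ b\notin A,\\
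 \sigma(z_j),&z_j\in R_a,\ a\in A .
 \end{cases}
$$
The Dirichlet integrals of $\tau$ and $\sigma$ over a channel are $\kappa/(1-\eta)$ and $2\kappa/\eta$. Thus
\begin{equation}\label{energy}
 \frac{\Ec_{v_\delta}(\phi)}{\delta}=N!\,M^{N-1}\kappa\sum_A\Delta_A^{2\alpha}
 \bigg(\sum_{b\notin A}\frac{|Q_A(t_b)-1|^2}{1-\eta}+\frac{2(N-1)}{\eta}\bigg)+o(1).
\end{equation}

For large $m$, the sums in \eqref{norm} and \eqref{energy} are Riemann sums.
We use Dyson's integral (see \cite[Ch.~4]{For}),
$$
 Z_N:=\int_{[0,2\pi]^N}\prod_{j<l}|e^{it_j}-e^{it_l}|^{2\alpha}\prod_j\frac{dt_j}{2\pi}
 =\frac{\Gamma(1+\alpha N)}{\Gamma(1+\alpha)^N}.
$$
The function $Q_A$ is the boundary value of a function that is holomorphic in the unit disk, continuous on its
closure, and equal to $1$ at the origin. Its mean over $t$ is therefore $1$,
and the mean of $|Q_A-1|^2$ equals that of $|Q_A|^2-1$. As $m\to\infty$ we obtain
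$$
 \sum_S\Delta_S^{2\alpha}\sim\frac{m^N}{N!}Z_N,\qquad
 \sum_A\Delta_A^{2\alpha}\sum_{b\notin A}|Q_A(t_b)-1|^2\sim\frac{m^N}{(N-1)!}\,(Z_N-Z_{N-1}),
$$
whereas $\sum_A\Delta_A^{2\alpha}=O(m^{N-1})$.
Since $NZ_{N-1}/Z_N=m_N$, Lemma~\ref{lem:gap} yields
$$
 \limsup_{m\to\infty}\ \limsup_{\delta\to0}\
 \frac{\Ec_{v_\delta}(\phi)}{g(v_\delta)\,\|\phi\|^2_{v_\delta}}\ \le\ \frac{N-m_N}{1-\eta}.
$$
Taking first $\eta$ small, then $m$ large, and finally $\delta$ small, we obtain \eqref{goal}.
Lemma~\ref{lem:reduce} completes the proof.
\end{proof}

\section{Some applications}\label{sec:apps}

We return to one dimension and to the operator $\hat T_{\uH}$, with $0<\alpha\le1$.
No assumption is made on the momenta in this section.

\subsection{Expansion of a Calogero-Sutherland gas}

The density of a gas released from a container obeys a bound that does not grow with the number of particles.

\begin{prop}
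Let $\rho_t$ be the position density of $e^{-it\hat T_{\uH}}\psi$, where $t\ne0$.
If $\rho_0$ is supported in an interval of length $L$, then
$$
 \|\rho_t\|_\infty\ \le\ \frac{L}{2\pi\alpha_N|t|} .
$$
If $\rho_0$ is supported in $[0,\infty)$ and $0<\gamma\le1$, then
$$
 \int_\R\rho_t^{1+\gamma}\,dx\ \le\ \frac{1+\gamma}{(2\pi\alpha_N|t|)^\gamma}\int_0^\infty x^\gamma\rho_0(x)\,dx .
$$
For each $N$ and $t$, the first bound and the case $\gamma=1$ of the second are attained.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:domain}, $\hat T_{\uH}$ is the restriction of $H:=\frac12\sum_jP_j^2$ to symmetric functions.
From \eqref{chicomm} and \eqref{leibniz} we get
$$
 e^{itH}Xe^{-itH}=X+tP=t\,e^{-i|x|^2/2t}\,P\,e^{i|x|^2/2t}
$$
on $\Sc$, which is a core for all these operators.
Hence $\rho_t(x)=|t|^{-1}\tilde n(x/t)$, where $\tilde n$ is the momentum density of the state
$e^{i|x|^2/2t}\psi$. This state has position density $\rho_0$, so Theorem~\ref{thm:main}(c)
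and its cases of equality apply.
\end{proof}

\subsection{Thomas-Fermi theory as a lower bound}

The Thomas-Fermi approximation for the Calogero-Sutherland gas was proposed in \cite{SB}.
For the following potentials, which include $V(x)=x^\gamma$ with $0<\gamma\le1$,
it bounds the true energy from below at every particle number.

\begin{prop}
Let $V$ be of the form \eqref{omega}. Every state with $\rho$ supported in $[0,\infty)$ satisfies
$$
 T_{\uH}(\psi)+\int V\rho\ \ge\
 \inf\Big\{\int_0^\infty\Big(\frac{\pi^2\alpha_N^2}{6}\,\varrho^3+V\varrho\Big)dx\ :\
 \varrho\ge0,\ \int_0^\infty\varrho=N\Big\}.
$$
\end{prop}
\begin{proof}
The phase space region $\Omega:=\{(x,k):0<x<2\pi\alpha_Nn(k)\}$ has area $2\pi\alpha_NN$.
By Lemma~\ref{lem:domain} and Theorem~\ref{thm:main}(c),
$$
 T_{\uH}(\psi)+\int V\rho\ \ge\ \int_\Omega\Big(\frac{k^2}2+V(x)\Big)\frac{dk\,dx}{2\pi\alpha_N}.
$$
Let $2\pi\alpha_N\varrho(x)$ be the measure of the section of $\Omega$ at $x$, so that $\int\varrho=N$.
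The integral of $k^2/2$ over this section is at least its integral over
$|k|<\pi\alpha_N\varrho(x)$. This gives the stated functional.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AFS} A.~Ataei, S.~Fournais, J.~P.~Solovej,
\emph{Existence and continuity of the thermodynamic limit for anyons}, arXiv:2612.39050.

\bibitem{Cal} F.~Calogero, \emph{Ground state of a one-dimensional $N$-body system},
J. Math. Phys. \textbf{10} (1969), 2197--2200.

\bibitem{DE} I.~Dumitriu, A.~Edelman, \emph{Global spectrum fluctuations for the $\beta$-Hermite and
$\beta$-Laguerre ensembles via matrix models}, J. Math. Phys. \textbf{47} (2006), 063302.

\bibitem{Dun} C.~F.~Dunkl, \emph{Differential-difference operators associated to reflection groups},
Trans. Amer. Math. Soc. \textbf{311} (1989), 167--183.

\bibitem{For} P.~J.~Forrester, \emph{Log-gases and random matrices}, Princeton University Press, 2010.

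\bibitem{GL} P.~G\'erard, E.~Lenzmann,
\emph{The Calogero-Moser derivative nonlinear Schr\"odinger equation}, arXiv:2208.04105.

\bibitem{Hal} F.~D.~M.~Haldane, \emph{``Fractional statistics'' in arbitrary dimensions:
a generalization of the Pauli principle}, Phys. Rev. Lett. \textbf{67} (1991), 937--940.

\bibitem{HKR} J.~M.~Harrison, J.~P.~Keating, J.~M.~Robbins,
\emph{Quantum statistics on graphs}, arXiv:1101.1535.

\bibitem{Isa} S.~B.~Isakov, \emph{Fractional statistics in one dimension: modeling by means of
$1/x^2$ interaction and statistical mechanics}, Int. J. Mod. Phys. A \textbf{9} (1994), 2563--2582.

\bibitem{dJ} M.~F.~E.~de~Jeu, \emph{The Dunkl transform}, Invent. Math. \textbf{113} (1993), 147--162.

\bibitem{Kat} T.~Kato, \emph{Smooth operators and commutators}, Studia Math. \textbf{31} (1968), 535--546.

\bibitem{KLMV} R.~Killip, T.~Laurens, J.~Murphy, M.~Visan,
\emph{Dispersive decay and scattering for continuum Calogero-Moser models}, arXiv:2609.12985.

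\bibitem{LM} J.~M.~Leinaas, J.~Myrheim, \emph{On the theory of identical particles},
Nuovo Cimento B \textbf{37} (1977), 1--23.

\bibitem{LT} E.~H.~Lieb, W.~E.~Thirring, \emph{Bound for the kinetic energy of fermions which proves
the stability of matter}, Phys. Rev. Lett. \textbf{35} (1975), 687--689.

\bibitem{LSe} D.~Lundholm, R.~Seiringer, \emph{Fermionic behavior of ideal anyons},
Lett. Math. Phys. \textbf{108} (2018), 2523--2541.

\bibitem{LS1} D.~Lundholm, J.~P.~Solovej, \emph{Hardy and Lieb-Thirring inequalities for anyons},
Comm. Math. Phys. \textbf{322} (2013), 883--908.

\bibitem{LS2} D.~Lundholm, J.~P.~Solovej, \emph{Local exclusion and Lieb-Thirring inequalities for
intermediate and fractional statistics}, arXiv:1301.3436.

\bibitem{ML} D.~C.~Mattis, E.~H.~Lieb, \emph{Exact solution of a many-fermion system and its associated
boson field}, J. Math. Phys. \textbf{6} (1965), 304--312.

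\bibitem{Moll} A.~Moll, \emph{Finite gap conditions and small dispersion asymptotics for the classical
periodic Benjamin-Ono equation}, arXiv:1901.04089.

\bibitem{MS} M.~V.~N.~Murthy, R.~Shankar, \emph{Thermodynamics of a one-dimensional ideal gas with
fractional exclusion statistics}, Phys. Rev. Lett. \textbf{73} (1994), 3331--3334.

\bibitem{Poc} O.~Pocovnicu, \emph{Traveling waves for the cubic Szeg\H{o} equation on the real line},
Anal. PDE \textbf{4} (2011), 379--404.

\bibitem{Pol} A.~P.~Polychronakos, \emph{Exchange operator formalism for integrable systems of particles},
Phys. Rev. Lett. \textbf{69} (1992), 703--705.

\bibitem{Put} C.~R.~Putnam, \emph{Commutation properties of Hilbert space operators and related topics},
Springer, 1967.

\bibitem{RS} L.~Read, M.~R.~Schulz,
\emph{The sharp one-dimensional Lieb-Thirring inequality for the sum of eigenvalues}, arXiv:2609.10478.

\bibitem{Ros} M.~R\"osler, \emph{Dunkl operators: theory and applications},
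Lecture Notes in Math. \textbf{1817}, Springer, 2003, 93--135.

\bibitem{SB} D.~Sen, R.~K.~Bhaduri, \emph{Thomas-Fermi method for particles obeying generalized
exclusion statistics}, Phys. Rev. Lett. \textbf{74} (1995), 3912--3915.

\bibitem{Sut} B.~Sutherland, \emph{Quantum many-body problem in one dimension: ground state},
J. Math. Phys. \textbf{12} (1971), 246--250.

\end{thebibliography}

\end{document}
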